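\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{app}{Application}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\dH}{\operatorname{dist}_H}

\title{\normalfont\Large Relaxation Oscillators with Degenerate Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slow phase of a {\em relaxation oscillation} ends at a point of contact between the critical manifold and the fast flow. Jelbart and Wechselberger proved that a planar two-stroke singular cycle with contact of order one perturbs to a unique limit cycle. We prove existence, uniqueness and stability results for any number of slow directions, fast directions and strokes, with no condition on the order of contact, which may be infinite. We find the limits of the Floquet multipliers and the exact order of the Hausdorff distance between the periodic orbit and the singular cycle. This order is the solution of one scalar equation determined by the singular cycle. It is always $o(\e^{1/2})$, and no better bound holds for all smooth systems.
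\end{abstract}

\section{Introduction}

The oscillator of van der Pol is the standard example of a relaxation oscillation. Its orbit drifts along an attracting branch of a critical curve, jumps at a quadratic fold, and lands on another attracting branch. The distance between the limit cycle and its singular limit is of order $\e^{2/3}$, where $\e$ is the ratio of the timescales \cite{MR,KS}. Both this rate and its usual proofs rest on the quadratic shape of the fold, through a rescaling to a Riccati equation.

Jelbart and Wechselberger \cite{JW} studied {\em two-stroke} oscillations, which have one slow and one fast phase, in planar systems of the non-standard form
\begin{equation}\label{Gen}
z'=N(z)f(z)+\e G(z,\e),\qquad 0<\e\ll1 .
\end{equation}
Their main result \cite[Theorem 4.1]{JW} concerns a singular cycle $\Gamma$ whose jump-off point has contact order one. It gives a unique limit cycle $\Gamma_\e$ near $\Gamma$, which has Floquet multiplier at most $e^{-K/\e}$ and converges to $\Gamma$ in the Hausdorff distance $\dH$.

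We consider \eqref{Gen} in $\R^n$, with a critical manifold of any dimension $k$ between $1$ and $n-1$. At a contact point we require that exactly one nontrivial eigenvalue vanishes and that the desingularised reduced flow has no equilibrium. No nondegeneracy condition is placed on higher derivatives. Our main result, Theorem~\ref{Main}, has two parts.
\begin{itemize}
\item The singular cycle determines a matrix $M$ of size $k-1$. If $1$ is not an eigenvalue of $M$, which is automatic for $k=1$, then $\Gamma$ perturbs to a locally unique periodic orbit. Of its Floquet multipliers, $k-1$ converge to the eigenvalues of $M$ and $n-k$ are exponentially small.
\item The singular cycle also determines an explicit function $\Lambda$, given in \eqref{Lambda}, and
\begin{equation}\label{Law}
\dH(\Gamma_\e,\Gamma)\asymp d_\e,\qquad\text{where}\qquad d_\e^2=\e\Lambda(d_\e).
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants.
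\end{itemize}

\begin{rem}
The closest earlier results are of two kinds. In the plane, De Maesschalck, Dumortier and Roussarie \cite{DDR,DDRbook} prove existence and uniqueness for contact points of any {\em finite} order. As noted in \cite{JW}, their work contains \cite[Theorem 4.1]{JW}. It also covers situations not considered here, such as singular contact points and canards. In higher dimensions, cycles that jump at {\em nondegenerate folds} are well understood, including complete asymptotic expansions; see Kolesov and Mishchenko \cite{KM}, the book \cite{MKKR}, Szmolyan and Wechselberger \cite{SW}, and \cite{W} for the non-standard form. Beyond the fold, passage through a generic cusp is analysed in \cite{BKK,JBR}, and contact singularities of finite order are classified in \cite{LMW}.

To our knowledge, there is no earlier uniqueness theorem for jumps of arbitrary order with several slow directions, nor one for infinite order, even in the plane. The law \eqref{Law} for general contact also appears to be new.
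\end{rem}

The proof uses no blow-up. Near a contact point, the region in which the critical fast variable increases is forward invariant. We use that variable in place of time, as is classical at a fold \cite{MR}. Comparison arguments then control both the orbit and its linearisation, whatever the shape of the contact.

Section~\ref{Examples} presents two examples. Section~\ref{Framework} sets up the geometric singular perturbation theory (GSPT) that we need and states the local results. Section~\ref{Existence} contains the main theorem, Section~\ref{Comparison} evaluates \eqref{Law} for different types of contact, and Section~\ref{Conclusion} describes what remains open. The local results at a contact point are proved in the appendices.

\section{Degenerate contact in examples}\label{Examples}

\subsection{A stick-slip oscillator with a nonlinear spring}

Consider
\begin{equation}\label{Stick}
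x'=(1-y)y,\qquad y'=(\psi(x)+y)y+\e .
\end{equation}
For $\psi(x)=x$ this is the minimal stick-slip model of \cite{JW}, with $x$ shifted by one. The function $\psi$ is the excess of the spring force over the static friction threshold. We take $\psi$ smooth and odd, with
\begin{equation}\label{Spring}
0<\psi(x)\le x\quad(x>0),\qquad \psi(x)=x\quad(x\ge\delta),
\end{equation}
for a small fixed $\delta>0$. The critical curve is $\{y=0\}$, and the contact order at the origin is the order of the zero of $\psi$. If $\psi$ is flat there, no weighted blow-up recovers the change of stability from the Taylor series.

\subsection{A jump at a swallowtail}\label{Swallow}

With several slow directions a second difficulty appears, already at finite order. Consider
\[
x'=y+x^4+w_1x^2+w_2x,\qquad y'=\e,\qquad w'=0 ,
\]
for small $w\in\R^2$. An orbit that enters at $x=-1$ near the critical manifold with $x'>0$ keeps $x'>0$. It therefore reaches $x=1$ with $y$ larger than
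\[
Y(w)=\max_x\,(-x^4-w_1x^2-w_2x).
\]
Since $dy/dx<\e/d$ whenever $y>Y(w)+d$, the exit value of $y$ tends to $Y(w)$ as $\e\to0$. But $Y$ has a corner along $\{w_2=0,\ w_1<0\}$. So the transition maps do not converge in $C^1$ on any neighbourhood of $w=0$, and the usual route to uniqueness is closed. We will show that the derivatives do converge if the initial point tends to the singular orbit as $\e\to0$, at any rate. This is enough for uniqueness.

\section{A GSPT framework for arbitrary contact}\label{Framework}

In \eqref{Gen}, let $z\in\R^n$, let $f$ take values in $\R^m$, and let $N$ be an $n\times m$ matrix, where $1\le m<n$. All data are $C^\infty$. Put $k=n-m$ and $h=Nf$. The fast time is $t$ and the slow time is $\tau=\e t$. The letters $c,C$ denote positive constants independent of $\e$.

\subsection{Layer problem}

The layer problem is $z'=h(z)$.

\begin{assumption}\label{Basic}
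The matrices $Df$ and $N$ have rank $m$ on $S=\{f=0\}$.
\end{assumption}

Thus the critical manifold $S$ has dimension $k$. On $S$ we have $Dh=NDf$ and
\[
\det(\lambda I-Dh(z))=\lambda^k\chi_z(\lambda),\qquad \chi_z(\lambda)=\det(\lambda I-Df(z)N(z)).
\]
The roots of $\chi_z$ are the nontrivial eigenvalues. We write $S^a$ for the part of $S$ on which they all have negative real part.

\subsection{Reduced problem}

On $S^a$ the reduced problem is $dz/d\tau=R(z)$, where $R$ is the projection of $G(\cdot,0)$ onto $TS$ along the range of $N$. On all of $S$, define
\begin{equation}\label{Z}
Z(z)=\chi_z(Dh(z))\,G(z,0).
\end{equation}
By the Cayley--Hamilton theorem, $Df\,\chi_z(NDf)=0$ and $\chi_z(NDf)N=0$. Hence $Z$ is tangent to $S$, and
\[
Z=\chi_z(0)R,\qquad \chi_z(0)>0\qquad\text{on }S^a .
\]
So $Z$ is the desingularised reduced vector field of \cite{JW,W}. Formula \eqref{Z} is invariant under coordinate changes that depend on $\e$, because these alter $G(\cdot,0)|_S$ only by a vector in the range of $Dh$.

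\begin{defn}(Regular contact point).
A point $F\in S$ is a regular contact point if $0$ is a simple root of $\chi_F$, the other roots have negative real part, and $Z(F)\ne0$. Its order $\sigma_F\in\{1,2,\dots,\infty\}$ is the order of the zero of $\det(DfN)$ at $F$ along the $Z$-orbit through $F$.
\end{defn}

In the plane, $\sigma_F$ is the contact order of \cite{JW}, and $Z(F)\neq0$ is their condition $\langle\nabla f,G\rangle\ne0$. Their definition also requires $\sigma_F=1$.

\begin{defn}(Jump-off and through points).
Let $F$ be a regular contact point whose $Z$-orbit lies in $S^a$ just before $F$. We call $F$ a jump-off point if a nonconstant layer orbit tends to $F$ as $t\to-\infty$. We call it a through point if the $Z$-orbit also lies in $S^a$ just after $F$. The singular orbit through $F$ is the incoming $Z$-orbit followed by the outgoing layer orbit or $Z$-orbit, respectively.
\end{defn}

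\subsection{Local results}

\begin{defn}(Following an arc).
Let $\gamma$ be a compact arc made of layer and reduced orbits. A solution $z(t)$, $0\le t\le T$, of \eqref{Gen} follows $\gamma$ with error $E$ if corresponding endpoints are within $E$ of each other, the two curves are within Hausdorff distance $E$, and
\[
\Big|\e\int_0^T\varphi(z(t))\,dt-\int_\gamma\varphi\,d\tau\Big|\le E\|\varphi\|_{C^1}
\qquad\text{for all }\varphi\in C^1(\R^n).
\]
Layer orbits take no slow time and contribute nothing to the second integral.
\end{defn}

Away from contact points we use the following form of Fenichel's theorem.

\begin{thm}\label{Fen} {\rm(Fenichel normal form \cite{F,J}).}
Near a compact smooth embedded arc in $S^a$ there are coordinates $(s,v)\in\R^k\times\R^m$, of any prescribed finite smoothness in $(z,\e)$, in which \eqref{Gen} reads
\[
s'=\e R(s,\e),\qquad v'=V(s,v,\e),\qquad V(s,0,\e)=0 .
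\]
Here $R(\cdot,0)$ is the reduced vector field, and the symmetric part of $D_vV$ is at most $-\beta I$ for some $\beta>0$.
\end{thm}

The last property is arranged by taking the $v$-coordinates orthonormal for a Lyapunov inner product depending on $s$.

\begin{lem}\label{Regular}
Let $\gamma$ consist of the layer orbit from $z_0$ to its limit $L\in S^a$, where $z_0=L$ is allowed, followed by an embedded reduced orbit segment in $S^a$ from $L$ to $z_1\ne L$. Let $\Sigma'=\{X(z,\e)=0\}$, where $X$ is $C^2$, $X(z_1,0)=0$ and $D_zX(z_1,0)R(z_1)>0$. For $z$ near $z_0$ and small $\e>0$, the orbit of $z$ crosses $\Sigma'$ with $dX/dt>0$ at a point $\Pi_\e(z)$, and the following hold.
\begin{itemize}
\item[(1)] Up to this crossing, the orbit follows $\gamma$ with error $O(|z-z_0|+\e|\ln\e|)$.
\item[(2)] $\Pi_\e\to\Pi_0$ in $C^1$ near $z_0$. The map $\Pi_0$ takes the limit point of the layer orbit and carries it to $S\cap\Sigma'$ by the reduced flow.
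\item[(3)] $D\Pi_\e$ is within $O(e^{-c/\e})$ of a matrix of rank at most $k-1$.
\end{itemize}
\end{lem}

\begin{proof}
The flow over a bounded time is smooth in $(z,\e)$, so we may assume that $z_0$ lies in the chart of Theorem~\ref{Fen}. There $s$ solves a regular perturbation problem in $\tau$. Since $D_sV=O(|v|)$, the quantities $v$, $v'$ and $D_zv$ are $O(e^{-\beta t/2})$ for $t=O(1/\e)$. Thus $(\tau,z)\mapsto v(\tau/\e)$ is $O(e^{-c/\e})$ in $C^1$ for $\tau$ near the positive arrival time of the reduced orbit. The implicit function theorem gives the crossing and (2). Statement (3) follows on using $v$ and $k-1$ components of $s$ as coordinates on $\Sigma'$.

Put $E=|z-z_0|+\e|\ln\e|$. The function $s$ and the slow arrival time are within $O(E)$ of their reduced counterparts. For $t\le\beta^{-1}|\ln\e|$ we have $s-s(L)=O(E)$, so contraction in $v$ keeps the orbit within $O(E)$ of the layer orbit of $z_0$. After that time both orbits have $v=O(\e)$. Together with $\e\int|v|\,dt=O(\e)$, this proves (1).
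\end{proof}

At a contact point we use the coordinates of the next lemma. The variable $w$ is absent if $k=1$, and $v$ is absent if $m=1$. Subscripts $x,y,w$ denote derivatives.

\begin{lem}\label{Form}
Near a jump-off or through point $F$ there are coordinates $(x,y,w,v)\in\R\times\R\times\R^{k-1}\times\R^{m-1}$, of any prescribed finite smoothness in $(z,\e)$, in which $F$ is the origin at $\e=0$ and
\begin{equation}\label{NF}
x'=ga,\qquad y'=\e g,\qquad w'=\e gb,\qquad v'=V(x,y,w,v,\e).
\end{equation}
The functions $a,b,g$ depend only on $(x,y,w,\e)$, and at the origin
\begin{equation}\label{Origin}
a=a_x=0,\qquad a_w=0,\qquad b=0,\qquad a_y=g=1 .
\end{equation}
Moreover $V=0$ for $v=0$, and the symmetric part of $D_vV$ is at most $-3\beta I$ for some $\beta>0$. At $\e=0$ we have $S=\{a=0,\ v=0\}$, and $Z$ is a positive multiple of
\begin{equation}\label{Zloc}
(q,\,-a_x,\,-a_xb,\,0),\qquad q:=a_y+a_wb .
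\end{equation}

For small $\rho>0$, the singular orbit through $F$ is a $C^1$ graph $\bar z(x)=(x,\bar y(x),\bar w(x),0)$ over $[-\rho,\rho]$. Let a bar denote evaluation on this graph at $\e=0$. Put $I^R=[-\rho,0]$, $I^L=(0,\rho]$ at a jump-off point, and $I^R=[-\rho,\rho]$, $I^L=\emptyset$ at a through point. Then $\bar w_x=\bar b\bar y_x$, and
\[
\bar a=0,\ \ \bar y_x>0\ \text{ on }I^R\setminus\{0\},\qquad\quad
\bar a>0,\ \ \bar y=0,\ \ \bar w=0\ \text{ on }I^L .
\]
Finally, $a(x,0,0,0)>0$ for $-\rho\le x<0$.
\end{lem}

\begin{proof}
This is proved in Appendix~\ref{AppA}.
\end{proof}

Let $\mathcal B_F$ be the box $|x|,|y|,|w|,|v|\le\rho$, with faces $\Sigma_{in}=\{x=-\rho\}$ and $\Sigma_{out}=\{x=\rho\}$. Near $\bar z(-\rho)$ we define the {\em model transition} $\Pi_0^F:S\cap\Sigma_{in}\to\Sigma_{out}$. At a through point it follows $Z$. At a jump-off point it follows $Z$ up to
\[
\Delta_F=S\cap\{x=0\},
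\]
and then moves parallel to the $x$-axis. This map is $C^1$. By Section~\ref{Swallow}, it need not be the limit of the true transition maps.

The shape of the contact enters only through $\Lambda_F=\Lambda_F^R+\Lambda_F^L$, where
\begin{equation}\label{LambdaF}
\Lambda_F^R(d)=\max\{|x-\tilde x|:\ x,\tilde x\in I^R,\ |\bar y(x)-\bar y(\tilde x)|\le d\},\qquad
\Lambda_F^L(d)=\int_{I^L}\frac{d}{d+\bar a(x)}\,dx .
\end{equation}

\begin{thm}\label{Contact}
Let $F$ be a jump-off or through point of any order, and fix $\rho>0$ sufficiently small. The following hold for small $\e>0$.
\begin{itemize}
\item[(1)] Let $z\in\mathcal B_F\cap\{a>0\}$ have first coordinate $x_0$, and put $E_0=|z-\bar z(x_0)|$. Let $d\ge\e$ satisfy $\e\Lambda_F(d)\le d^2$. If $E_0$ and $d$ are below a fixed constant, the orbit of $z$ stays in $\mathcal B_F\cap\{a>0\}$ until it reaches $\Sigma_{out}$, and follows $\bar z([x_0,\rho])$ with error $O(E_0+d)$.
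\item[(2)] Let $\Pi_\e^F:\Sigma_{in}\cap\{a>0\}\to\Sigma_{out}$ be the transition map near $\bar z(-\rho)$. As $(z,\e)\to(\bar z(-\rho),0)$, the derivative $D\Pi^F_\e(z)$ stays bounded, and
\[
D\Pi_\e^F(z)\zeta\to D\Pi_0^F(\bar z(-\rho))\zeta\qquad\text{for all }\zeta\in T_{\bar z(-\rho)}(S\cap\Sigma_{in}).
\]
\item[(3)] If an orbit crosses $\mathcal B_F$ from $\Sigma_{in}\cap\{a>0\}$ to $\Sigma_{out}$ with $|y-\bar y(x)|+|w-\bar w(x)|\le D$, where $D\ge\e$, then $\e\Lambda_F(D)\le CD^2$.
\item[(4)] As $(z,\e)\to(F,0)$, the orbit of $z$ reaches, within time $O(1/\e)$, a point of $\{a>0\}$ that tends to $F$.
\end{itemize}
\end{thm}

\begin{proof}
This is proved in Appendix~\ref{AppB}.
\end{proof}

\section{Existence and uniqueness of relaxation oscillations}\label{Existence}

\begin{assumption}\label{Cycle}
There is a simple closed curve $\Gamma=\bigcup_{j=1}^\ell(\Gamma_j^R\cup\Gamma_j^L)$ with the following properties, where indices are taken modulo $\ell\ge1$.
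\begin{itemize}
\item[(A1)] $\Gamma_j^R$ is a compact $Z$-orbit segment from $L_j\in S^a$ to a regular contact point $F_j$. Apart from finitely many regular contact points, it lies in $S^a$.
\item[(A2)] $\Gamma_j^L$ is a heteroclinic orbit of the layer problem from $F_j$ to $L_{j+1}$.
\end{itemize}
\end{assumption}

Thus $\Gamma$ is a singular relaxation cycle with $2\ell$ strokes. The $F_j$ are jump-off points, and any other contact points on $\Gamma$ are through points.

\begin{defn}(Singular monodromy).
Starting on $\Delta_{F_j}$ near $F_j$, move parallel to the $x$-axis to $\Sigma_{out}$. Follow the layer flow to its limit near $L_{j+1}$, and then follow $Z$ to $\Delta_{F_{j+1}}$. Composing these $C^1$ maps around $\Gamma$ gives a local map of the $(k-1)$-dimensional manifold $\Delta_{F_1}$ that fixes $F_1$. Its derivative $M$ at $F_1$ is the singular monodromy.
\end{defn}

\begin{rem}
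The eigenvalues of $M$ do not depend on the coordinates chosen; this follows from \eqref{Strict} below. For $m=1$ the lines parallel to the $x$-axis are the orbits of $N$, so $M$ is computed from the variational equations of $N$ and $Z$. For $k=1$ there are no eigenvalues, and every hypothesis on $M$ below is empty.
\end{rem}

Along $\Gamma_j^R$, slow time is the integral of $\chi_z(0)$ with respect to the time of $Z$. It is finite and strictly increasing, so it gives a continuous parametrisation $\gamma_j^R(\tau)$. Let $\gamma_j^L(t)$, $t\in\R$, be the layer solution along $\Gamma_j^L$. Define
\begin{equation}\label{Lambda}
\Lambda(d)=\sum_{j=1}^\ell\Big(\max_{|\tau-\tilde\tau|\le d}|\gamma_j^R(\tau)-\gamma_j^R(\tilde\tau)|
+\int_{-\infty}^\infty\min\{d,|h(\gamma_j^L(t))|\}\,dt\Big).
\end{equation}
The first term measures how fast the slow motion becomes, and the second how slow the fast motion becomes.

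\begin{lem}\label{Scale}
The function $\Lambda$ is bounded, continuous and nondecreasing, with $\Lambda(0)=0$ and
\begin{equation}\label{Doubling}
\Lambda(Kd)\le2K\Lambda(d)\qquad(K\ge1).
\end{equation}
For small $d$ we have $\Lambda(d)\asymp\sum_F\Lambda_F(d)\ge c\sqrt d$, where $F$ runs over the contact points of $\Gamma$. The equation $d^2=\e\Lambda(d)$ has a least positive solution $d_\e$, and
\begin{equation}\label{Range}
c\e^{2/3}\le d_\e=o(\e^{1/2})\qquad(\e\to0).
\end{equation}
\end{lem}

\begin{proof}
Each $\Gamma_j^L$ has finite length, since it starts along the $x$-axis of Lemma~\ref{Form} and converges exponentially to $L_{j+1}$. So each term in \eqref{Lambda} is bounded, continuous, nondecreasing, subadditive and zero at $d=0$. Subadditivity gives \eqref{Doubling}.

On the singular orbit in $\mathcal B_F$, distances are comparable to differences in $x$. On $I^R$ we have $d\bar y/d\tau=g\asymp1$, and on $I^L$ we have $|h|\asymp dx/dt\asymp\bar a$. By subadditivity, this part of $\Gamma$ contributes $\asymp\Lambda_F(d)$. Outside the boxes, $\gamma_j^R$ is Lipschitz and $|h(\gamma_j^L(t))|$ decays exponentially as $t\to\infty$, so the remaining contribution is $O(d|\ln d|)$. At a jump-off point $\bar a=O(x^2)$, and hence $\Lambda_F^L(d)\ge c\sqrt d$. This absorbs the remaining contribution.

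It follows that $d^2-\e\Lambda(d)$ is negative for small $d>0$ and positive for large $d$, so $d_\e$ exists. Boundedness of $\Lambda$ gives $d_\e\to0$. Then $c\sqrt{d_\e}\le d_\e^2/\e=\Lambda(d_\e)\to0$, which is \eqref{Range}.
\end{proof}

Fix $p_0\in\Gamma_1^L$ and a small closed $(n-1)$-disc $\Sigma$ centred at $p_0$, transverse to the layer flow and meeting $\Gamma$ only at $p_0$.

\begin{thm}\label{Main}
Let \eqref{Gen} satisfy Assumptions~\ref{Basic} and~\ref{Cycle}, and suppose that $1$ is not an eigenvalue of $M$. For every sufficiently small neighbourhood $U$ of $\Gamma$ there is $\e_0>0$ such that the following hold for $0<\e<\e_0$.
\begin{itemize}
\item[(1)] $U$ contains exactly one periodic orbit $\Gamma_\e$ that meets $\Sigma$ in a single point.
\item[(2)] If $M$ has no eigenvalue of modulus one, then $\Gamma_\e$ is the only orbit that stays in $U$ for all $t\in\R$. If all eigenvalues of $M$ have modulus less than one, then $\Gamma_\e$ attracts every point of $U$.
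\item[(3)] $c\,d_\e\le\dH(\Gamma_\e,\Gamma)\le C\,d_\e$.
\item[(4)] Order the nontrivial Floquet multipliers so that $|\mu_1|\ge\dots\ge|\mu_{n-1}|$. Then $\mu_1,\dots,\mu_{k-1}$ converge, as an unordered list, to the eigenvalues of $M$, and $\mu_k,\dots,\mu_{n-1}$ are $O(e^{-c/\e})$. Their product and the period $T_\e$ satisfy
\[
\e\ln(\mu_1\cdots\mu_{n-1})=\int_\Gamma\operatorname{tr}(DfN)\,d\tau+O(d_\e),\qquad
\e T_\e=\int_\Gamma d\tau+O(d_\e).
\]
\end{itemize}
\end{thm}

\begin{proof}
Choose the boxes $\mathcal B_F$ pairwise disjoint, and disjoint from $\Sigma$ and the points $L_j$. Take them so small that $\Gamma$ meets each box of twice the size only in the graph $\bar z$. By Lemma~\ref{Scale}, for a large fixed $K$ and small $\e$,
\[
\e\Lambda_F(Kd_\e)\le 2CK\e\Lambda(d_\e)\le(Kd_\e)^2 .
\]
So Theorem~\ref{Contact}(1) applies in each box with $d=Kd_\e$. Also $\e|\ln\e|=O(d_\e)$ by \eqref{Range}.

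{\em The return map.} Cut $\Gamma$ at $p_0$ and at the faces $\Sigma_{in},\Sigma_{out}$ of the boxes. The last arc, from $\mathcal B_{F_1}$ to $p_0$, is a layer segment of finite duration, along which the flow is a regular perturbation. The other arcs are covered alternately by Lemma~\ref{Regular} and Theorem~\ref{Contact}. Lemma~\ref{Regular}, with $X=x+\rho$, delivers orbits to $\Sigma_{in}$ with $x'>0$, that is, with $a>0$. Hence the transitions compose to a map $P_\e$ from a neighbourhood of $p_0$ in $\Sigma$, independent of $\e$, into $\Sigma$. Moreover,
\begin{equation}\label{Follow}
\text{the orbit from $p$ to $P_\e(p)$ follows $\Gamma$, arc by arc, with error }O(|p-p_0|+d_\e).
\end{equation}
At its two ends this orbit has pieces of bounded duration that are $C^1$-close to $\Gamma_1^L$. Between them it follows arcs disjoint from $\Sigma$. Thus $P_\e$ is the first return map.

Let $P_0$ be the composition of the corresponding maps $\Pi_0$, $\Pi_0^F$ and the last layer transition, and put $A=DP_0(p_0)$. Each contact transition is preceded by a transition of Lemma~\ref{Regular}, whose limiting derivative has range in $T(S\cap\Sigma_{in})$. The chain rule and Theorem~\ref{Contact}(2) therefore give
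\begin{equation}\label{Strict}
DP_\e(p)\to A\qquad\text{as }(p,\e)\to(p_0,0).
\end{equation}
Since $P_0$ factors through $\Delta_{F_1}$, we can write $A=A_1A_2$ with $M=A_2A_1$. So the eigenvalues of $A$ are those of $M$ together with $m$ zeros. No hypothesis on $M$ has been used so far.

{\em Proof of (1).} The matrix $I-A$ is invertible. Put
\[
Q_\e(p)=p+(I-A)^{-1}(P_\e(p)-p),\qquad\text{so that}\qquad DQ_\e=(I-A)^{-1}(DP_\e-A).
\]
By \eqref{Strict}, there is a closed ball $\mathcal D\subset\Sigma$ about $p_0$ on which $\|DQ_\e\|\le\frac12$ for all small $\e$. By \eqref{Follow}, $Q_\e(p_0)-p_0=O(d_\e)$. Thus $Q_\e$ is a contraction of $\mathcal D$. So $P_\e$ has exactly one fixed point $p_\e\in\mathcal D$, and $p_\e-p_0=O(d_\e)$. Its orbit $\Gamma_\e$ follows $\Gamma$ with error $O(d_\e)$. Taking $U$ so small that $U\cap\Sigma\subset\mathcal D$ gives (1). We have also proved the upper bound in (3).

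{\em Proof of (2).} We claim that, for $U$ and $\e$ small, every orbit starting in $U$ meets $\mathcal D$ within time $O(1/\e)$. By compactness it suffices to consider initial points near one point $z_*\in\Gamma$. If $z_*$ is a contact point, use Theorem~\ref{Contact}(4). If $z_*=\bar z(x_*)\in S^a$ lies in a box and $x_*<\rho$, use Lemma~\ref{Regular} with a section $\{x=\text{const}\}$ slightly beyond $z_*$. In all other cases, use Lemma~\ref{Regular} with the next face $\Sigma_{in}$. Each time the orbit reaches a point of some $\mathcal B_F\cap\{a>0\}$ as close to $\Gamma$ as we wish. The remaining transitions carry it to $\mathcal D$, which proves the claim.

An orbit contained in $U$ therefore meets $\Sigma$ in a sequence $(p^i)_{i\in\mathbb Z}$ in $\mathcal D$ with $p^{i+1}=P_\e(p^i)$. The differences $\zeta_i=p^i-p_\e$ satisfy
\[
|\zeta_{i+1}-A\zeta_i|\le\theta|\zeta_i|,\qquad\theta=\sup_{\mathcal D}\|DP_\e-A\| .
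\]
By \eqref{Strict}, we may choose $\mathcal D$ and $\e_0$ at the outset so that $\theta$ is as small as we wish. If $A$ has no eigenvalue of modulus one, the operator $(\zeta_i)\mapsto(\zeta_{i+1}-A\zeta_i)$ has a bounded inverse on the space of bounded sequences. Hence all $\zeta_i$ vanish. If the spectral radius of $A$ is less than one, take $\mathcal D$ to be a ball in a norm with $\|A\|<1$. Then $P_\e$ is a contraction of $\mathcal D$, and the claim shows that $\Gamma_\e$ attracts $U$.

{\em The lower bound in (3).} Near each box $\Gamma$ is a Lipschitz graph over $x$, and the coordinates differ by $O(\e)$ from those at $\e=0$. So $\Gamma_\e$ satisfies the hypothesis of Theorem~\ref{Contact}(3) in every box, with $D=C(\dH(\Gamma_\e,\Gamma)+\e)$. Summing over the boxes gives $\e\Lambda(D)\le CD^2$. If $D\le d_\e$, then by \eqref{Doubling},
\[
d_\e^2=\e\Lambda(d_\e)\le2\frac{d_\e}{D}\,\e\Lambda(D)\le2Cd_\e D .
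\]
Thus $D\ge cd_\e$ in either case. Since $\e=o(d_\e)$, the lower bound follows.

{\em Proof of (4).} The multipliers are the eigenvalues of $DP_\e(p_\e)$, which tends to $A$. This matrix is a product of bounded factors, one of which is exponentially close to rank at most $k-1$ by Lemma~\ref{Regular}(3). Taking $k$th exterior powers,
\[
|\mu_k|^k\le|\mu_1\cdots\mu_k|\le\big\|{\textstyle\bigwedge^k}DP_\e(p_\e)\big\|=O(e^{-c/\e}).
\]
This proves the statements about individual multipliers. Liouville's formula gives
\[
\ln(\mu_1\cdots\mu_{n-1})=\int_0^{T_\e}\big(\operatorname{div}h+O(\e)\big)\,dt,
\]
and $\operatorname{div}h=\operatorname{tr}(DfN)$ on $S$. Since $\Gamma_\e$ follows $\Gamma$ with error $O(d_\e)$, the two formulas are obtained by taking $\varphi$ equal to $1$ and to $\operatorname{div}h$ near $\Gamma$.
\end{proof}

\begin{rem}
The case $n=2$, $\ell=1$, with a single contact point of order one, gives \cite[Theorem 4.1]{JW}, with $U$ small as in the proof there. Time reversal gives the corresponding extension of their Theorem 4.2 on repelling cycles. The first integral in (4) is the slow divergence integral of \cite{DDR,DDRbook}. The hypothesis on $M$ cannot be dropped: appending $w'=0$ to a planar oscillator produces a continuum of cycles, while appending $w'=\e^2$ leaves none.
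\end{rem}

\begin{app}(The stick-slip model \eqref{Stick}).
Here $f=y$, $N=(1-y,\psi(x)+y)^T$ and $G=(0,1)^T$. On $S$ we have $DfN=\psi(x)$ and $Z=(1,0)^T$. So $S^a=\{x<0,\ y=0\}$, and the origin is a regular contact point.

First let $\psi(x)=x$. Then $N$ is affine with an unstable focus at $(-1,1)$, and $(x+1)^2+(y-1)^2$ increases strictly along nonconstant orbits. The $N$-orbit of the origin enters $\{y>0\}$ and returns to $\{y=0\}$. At the first return $x\le0$ and $(x+1)^2>1$. Hence $x<-2$ and the crossing is transverse.

For general $\psi$ satisfying \eqref{Spring}, Gronwall's inequality keeps the $N$-orbit of the origin within $O(\delta)$ of this one on bounded time intervals. It has $x>0$, and hence $y>0$, on an initial interval independent of $\delta$. So for small $\delta$ it also returns to $S^a$, and Assumption~\ref{Cycle} holds. Theorem~\ref{Main} gives a unique attracting two-stroke oscillation near $\Gamma$ for every such $\psi$, however flat.
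\end{app}

\section{Comparison of finite and infinite contact order}\label{Comparison}

\subsection{Finite order}

\begin{prop}\label{Finite}
Let $\sigma$ be the largest order of a contact point of $\Gamma$. If $\sigma<\infty$, then $d_\e\asymp\e^{(\sigma+1)/(2\sigma+1)}$. If $\sigma=\infty$, then $\ln d_\e/\ln\e\to\frac12$.
\end{prop}

\begin{proof}
Write the $Z$-orbit through $F$ as a graph $(\hat y(x),\hat w(x))$. By \eqref{Zloc}, $\hat y_x=-a_x/q$ and $\hat w_x=b\hat y_x$. Also $\det(DfN)$ is a nonvanishing multiple of $a_x$.

If $\sigma_F<\infty$, then $|\hat y_x|\asymp|x|^{\sigma_F}$ near $0$, so $\Lambda^R_F(d)\asymp d^{1/(\sigma_F+1)}$. Furthermore $\hat w=o(\hat y)$. At a jump-off point, the identity $a(x,\hat y,\hat w,0)=0$ then gives $\bar a(x)\asymp|\hat y(x)|\asymp x^{\sigma_F+1}$ for small $x>0$. So $\Lambda_F^L$ has the same order as $\Lambda_F^R$. For $\sigma<\infty$ we obtain $\Lambda(d)\asymp d^{1/(\sigma+1)}$, and the first claim follows.

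If $\sigma_F=\infty$, then $\hat y$ is flat. So for each $\alpha>0$ we have $\Lambda(d)\ge d^\alpha$ for small $d$, and $d_\e\ge\e^{1/(2-\alpha)}$ when $\alpha<2$. Together with \eqref{Range}, this gives the second claim.
\end{proof}

In the plane, the exponent $(\sigma+1)/(2\sigma+1)$ is the one given by the blow-up weights in \cite{DDR,DDRbook}. Proposition~\ref{Finite} shows that it is exact in every dimension, however the other slow variables unfold the contact.

\subsection{Infinite order}

\begin{prop}\label{Flat}
Consider \eqref{Stick} with \eqref{Spring}.
\begin{itemize}
\item[(1)] If $\psi(x)=\exp(-x^{-\alpha})$ for small $x>0$, where $\alpha>0$, then $\dH(\Gamma_\e,\Gamma)\asymp\e^{1/2}|\ln\e|^{-1/(2\alpha)}$.
\item[(2)] For every positive function $\theta(\e)\to0$ there is a smooth $\psi$ such that $\dH(\Gamma_\e,\Gamma)\ge\theta(\e)\e^{1/2}$ for all small $\e$.
\end{itemize}
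\end{prop}

\begin{proof}
Put $\Psi(x)=\int_0^x\psi$ for $x\ge0$. The reduced flow takes slow time $\Psi(x)$ from $-x$ to $0$. Hence $\Lambda(d)\ge\Psi^{-1}(d)$ for small $d$.

(1) Here $\Psi^{-1}(d)\asymp|\ln d|^{-1/\alpha}$. Since $\psi$ is increasing near $0$, this is the order of the first term in \eqref{Lambda}. On the layer orbit near the origin, $dy/dx\ge\psi$, so $y\ge\Psi(x)$. There $|h|\asymp x'\asymp y$. Splitting the integral at $x=\Psi^{-1}(\sqrt d)$ shows that the second term is $O(\Psi^{-1}(\sqrt d)+\sqrt d)$. Thus $\Lambda(d)\asymp|\ln d|^{-1/\alpha}$, and we apply Theorem~\ref{Main}(3) and \eqref{Range}.

(2) After enlarging $\theta$, we may assume it is continuous and strictly increasing with $\theta(0)=0$. Choose $\psi$ with $0<\psi\le\theta^{-1}$ for small $x>0$, for instance as a sum of bump functions with rapidly decreasing coefficients. Then $\Psi^{-1}\ge\theta$ near $0$. Since $d_\e\ge\e$, we obtain $d_\e^2\ge\e\Lambda(\e)\ge\e\theta(\e)$. Theorem~\ref{Main}(3) gives the claim, because $c\sqrt{\theta(\e)}\ge\theta(\e)$ for small $\e$.
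\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Most degenerate contact & Order of $\Lambda(d)$ & Order of $\dH(\Gamma_\e,\Gamma)$\\
\hline
Order one (fold) & $d^{1/2}$ & $\e^{2/3}$\\
Order $\sigma<\infty$ & $d^{1/(\sigma+1)}$ & $\e^{(\sigma+1)/(2\sigma+1)}$\\
System \eqref{Stick}, $\psi=\exp(-x^{-\alpha})$ & $|\ln d|^{-1/\alpha}$ & $\e^{1/2}|\ln\e|^{-1/(2\alpha)}$\\
Arbitrary & $o(1)$ & $o(\e^{1/2})$\\
\hline
\end{tabular}
\caption{Rates of convergence. The first three rows are two-sided, and the last is optimal by Proposition~\ref{Flat}(2).}
\end{table}

\section{Conclusion and open problems}\label{Conclusion}

For cycles through regular contact points, the criteria for existence, uniqueness and stability do not involve the order of contact. The shape of the contact determines the rate of convergence, through the equation $d^2=\e\Lambda(d)$. Two limitations remain.

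\medskip
{\bf Other degeneracies.} We have not treated points where several nontrivial eigenvalues reach the imaginary axis, points where $Z$ vanishes, or layer orbits that land on a contact point. Our argument needs a single critical fast variable that is monotone during the passage.

\medskip
{\bf Leading constants.} Theorem~\ref{Main} determines the distance up to constant factors. We do not know for which flat contacts the ratio $\dH(\Gamma_\e,\Gamma)/d_\e$ has a limit.

\begin{thebibliography}{99}
\bibitem{BKK} H.~W. Broer, T.~J. Kaper, M. Krupa. Geometric desingularization of a cusp singularity in slow-fast systems with applications to Zeeman's examples. J. Dynam. Differential Equations 25 (2013), 925--958.
\bibitem{DDR} P. De Maesschalck, F. Dumortier, R. Roussarie. Cyclicity of common slow-fast cycles. Indag. Math. 22 (2011), 165--206.
\bibitem{DDRbook} P. De Maesschalck, F. Dumortier, R. Roussarie. Canard Cycles: From Birth to Transition. Springer, 2021.
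\bibitem{F} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. J. Differential Equations 31 (1979), 53--98.
\bibitem{JBR} H. Jard\'on-Kojakhmetov, H.~W. Broer, R. Roussarie. Analysis of a slow-fast system near a cusp singularity. arXiv:1506.08679.
\bibitem{JW} S. Jelbart, M. Wechselberger. Two-stroke relaxation oscillators. arXiv:1905.06539.
\bibitem{J} C.~K.~R.~T. Jones. Geometric singular perturbation theory. In: Dynamical Systems, Lecture Notes in Math. 1609, Springer, 1995, 44--118.
\bibitem{KM} A.~Yu. Kolesov, E.~F. Mishchenko. Asymptotics of relaxation oscillations. Math. USSR-Sb. 65 (1990), 1--17.
\bibitem{KS} M. Krupa, P. Szmolyan. Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions. SIAM J. Math. Anal. 33 (2001), 286--314.
\bibitem{LMW} I. Lizarraga, R. Marangell, M. Wechselberger. Contact singularities in nonstandard slow-fast dynamical systems. arXiv:2004.01825.
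\bibitem{MKKR} E.~F. Mishchenko, Yu.~S. Kolesov, A.~Yu. Kolesov, N.~Kh. Rozov. Asymptotic Methods in Singularly Perturbed Systems. Consultants Bureau, 1994.
\bibitem{MR} E.~F. Mishchenko, N.~Kh. Rozov. Differential Equations with Small Parameters and Relaxation Oscillations. Plenum, 1980.
\bibitem{SSTC} L.~P. Shilnikov, A.~L. Shilnikov, D.~V. Turaev, L.~O. Chua. Methods of Qualitative Theory in Nonlinear Dynamics, Part I. World Scientific, 1998.
\bibitem{SW} P. Szmolyan, M. Wechselberger. Relaxation oscillations in $\R^3$. J. Differential Equations 200 (2004), 69--104.
\bibitem{W} M. Wechselberger. Geometric Singular Perturbation Theory Beyond the Standard Form. Springer, 2020.
\end{thebibliography}

\appendix

\section{Local coordinates at a contact point}\label{AppA}

We prove Lemma~\ref{Form}, using the centre manifold reduction theorem in the following form \cite[Chapter 5]{SSTC}. Suppose that every eigenvalue at an equilibrium of a smooth vector field is zero or has negative real part. Then there are local coordinates, of any prescribed finite smoothness, in which the centre variables satisfy a closed system and the stable variables $v$ satisfy an equation that leaves $\{v=0\}$ invariant.

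\medskip
{\bf The coordinates.} Apply this to \eqref{Gen} with $\e'=0$ appended. Since $\e$ is constant on stable fibres, it can be kept as a centre variable. We obtain
\[
\xi'=X(\xi,\e),\qquad v'=V(\xi,v,\e),\qquad V(\xi,0,\e)=0,\qquad \xi\in\R^{k+1}.
\]
A linear change of $v$ gives the bound on $D_vV$. All nearby equilibria have $v=0$, so $S$ is a hypersurface $\{u(\xi)=0\}$ in $\{v=0\}$, with $Du\ne0$. Hadamard's lemma gives $X(\xi,0)=u(\xi)\tilde N(\xi)$. Since $Dh(F)$ has rank $m$ and $D_vV$ has rank $m-1$, we have $\tilde N(0)\ne0$. In flow-box coordinates $\xi=(x,Y)$ for $\tilde N$,
\[
x'=u(x,Y)+\e G_1(x,Y,\e),\qquad Y'=\e G_2(x,Y,\e).
\]

On $S$ the matrix $Dh$ is block diagonal. Its blocks are $B=D_vV$ and the matrix $J$ whose first row is $Du$ and whose other rows vanish. Thus $\chi_z(\lambda)=(\lambda-u_x)\det(\lambda I-B)$, and $u_x(0)=0$. As $J(J-u_xI)=0$, formula \eqref{Z} becomes
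\begin{equation}\label{Zpre}
Z=\det(-B)\,(u_YG_2,\ -u_xG_2,\ 0),\qquad\det(-B)>0 .
\end{equation}
So $Z(F)\ne0$ means that $u_YG_2\ne0$ at the origin. Choose linear coordinates $Y=(y,w)$ in which $G_2(0)=(1,0)$ and $u_w(0)=0$. Rescale $x$, and with it $u$, by a nonzero constant so that $u_y(0)=1$. Writing $G_2=(g,gb)$ and $a=(u+\e G_1)/g$ gives \eqref{NF} and \eqref{Origin}, and turns \eqref{Zpre} into \eqref{Zloc}.

\medskip
{\bf The singular orbit.} Since $q(0)=1$, the $Z$-orbits near $F$ are graphs over increasing $x$, with $y_x=-a_x/q$ and $w_x=by_x$. On $S^a$ we have $a_x<0$, so $\bar y_x>0$ on $I^R\setminus\{0\}$, while $\bar y_x(0)=0$. For $x<0$ it follows that $\bar y<0$ and $|\bar w|=O(\rho)|\bar y|$. As $a(x,\bar y,\bar w,0)=0$, we obtain $a(x,0,0,0)\ge|\bar y(x)|/2>0$.

A layer orbit that tends to $F$ as $t\to-\infty$ has $v=0$ near $F$, because a nonzero $v$ grows in backward time. It also has $y=0$ and $w=0$. It cannot lie on the negative $x$-axis, where the flow points towards $F$. So it lies on the positive $x$-axis, and $\bar a>0$ there. \qed

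\section{Proof of Theorem~\ref{Contact}}\label{AppB}

Take $\e\le\rho\le\frac12$. By \eqref{Origin}, the functions
\[
a_x,\qquad a_w,\qquad b,\qquad a_y-1,\qquad q-1,\qquad g-1
\]
are $O(\rho)$ in $\mathcal B_F$, and $\bar y,\bar w=O(\rho^2)$. We take $\rho$ so small that $a_y,q,g\in[\frac12,2]$ and $|\bar y|,|\bar w|\le\rho/2$. The letter $C_0$ denotes constants that are also independent of $\rho$.

Along an orbit in the box, $|v|$ is nonincreasing, $y'\ge\e/2$, and
\begin{equation}\label{aeq}
a'=g(a_xa+\e q).
\end{equation}
So $\{a>0\}$ is forward invariant within the box, and every orbit leaves the box within time $O(1/\e)$. An orbit in $\{a>0\}$ is a graph over $x$, with
\begin{equation}\label{Graph}
y_x=\frac{\e}{a}>0,\qquad w_x=b\,y_x .
\end{equation}

\medskip
{\bf Proof of (1).} Consider the orbit until it leaves the box. Put
\[
e=y-\bar y,\qquad E=\max|e|,\qquad W=\max|w-\bar w| .
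\]
For any $C^1$ function $\phi$ on the box, integration by parts over $[x_0,x]$ gives
\begin{equation}\label{Parts}
\int\phi\,dy-\int\bar\phi\,d\bar y=\int(\phi-\bar\phi)\,dy+\big[\bar\phi e\big]_{x_0}^x-\int e\,d\bar\phi .
\end{equation}
Take $\phi=b$. The function $y$ increases by at most $2\rho$, and both $\bar b$ and its total variation are $O(\rho)$. Hence $W\le E_0+C_0\rho(E+W+\e)$. For small $\rho$ this gives
\begin{equation}\label{West}
W\le2E_0+E+\e .
\end{equation}
By the mean value theorem,
\begin{equation}\label{MVT}
a=\bar a+\alpha e+r,\qquad\tfrac12\le\alpha\le2,\qquad|r|\le r_*:=C_0(\rho W+\e).
\end{equation}
On $I^R$, the conditions $a>0$ and $\bar a=0$ give $e>-2r_*$. On $I^L$, $e$ is increasing. So $e\ge-E_0-2r_*$ throughout.

For an upper bound put $e_*=E_0+2r_*+2d$. Suppose that $e(x_2)>e_*$, and let $x_1<x_2$ be the last earlier point where $e=e_*$. On $[x_1,x_2]$, \eqref{MVT} gives $a\ge\bar a+d$, and therefore
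\[
e_x\le\frac{\e}{\bar a+d}-\bar y_x .
\]
The integral of the right side over $[x_1,x_2]\cap I^L$ is at most $\e\Lambda_F^L(d)/d\le d$. Let $\Delta$ be the increment of $\bar y$ on $[x_1,x_2]\cap I^R$. This interval can be cut into at most $1+\Delta/d$ pieces on each of which $\bar y$ increases by at most $d$. Each piece has length at most $\Lambda_F^R(d)$. So the integral over this interval is at most
\[
\frac\e d\,\Lambda_F^R(d)\Big(1+\frac\Delta d\Big)-\Delta\le(d+\Delta)-\Delta=d .
\]
Thus $e\le e_*+2d$, and altogether $E\le E_0+2C_0(\rho W+\e)+4d$. Combining this with \eqref{West}, for small $\rho$, yields
\[
E+W\le C(E_0+d).
\]

If $E_0$ and $d$ are small, the orbit can therefore leave only through $\Sigma_{out}$. Since $|v|\le E_0$, the bounds on the endpoints and the Hausdorff distance follow. Finally $\e\int\varphi\,dt=\int(\varphi/g)\,dy$, and $d\tau=d\bar y/\bar g$ on the singular orbit. So \eqref{Parts} with $\phi=\varphi/g$ gives the integral bound.

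\medskip
{\bf Proof of (2).} Take any sequence $(z,\e)\to(\bar z(-\rho),0)$ in the domain. Since $\Lambda_F\le2\rho\le1$, part (1) applies with $d=\sqrt\e$. Hence $y\to\bar y$, $w\to\bar w$ and $a\to\bar a$ uniformly on $[-\rho,\rho]$.

Fix a tangent vector to $\Sigma_{in}$. Let $(\eta,\nu)$ be the resulting variation of $(y,w)$ at fixed $x$, and put $\omega=\nu-b\eta$. Linearising \eqref{Graph} gives
\[
\eta_x=-\frac\e{a^2}(a_y\eta+a_w\nu),\qquad\nu_x=b\eta_x+(b_y\eta+b_w\nu)y_x .
\]
The derivative of $b$ along the orbit is $b_x+(b_y+b_wb)y_x$. In the equation for $\omega$, the terms containing $\e/a^2$ cancel, and we obtain
\begin{align}
\eta_x&=-\kappa(\eta-\eta_*),\qquad \kappa=\frac{\e q}{a^2}>0,\qquad\eta_*=-\frac{a_w\omega}{q},\label{eta}\\
\omega_x&=-b_x\eta+b_w\omega\,y_x .\label{omega}
\end{align}

{\em Boundedness.} By \eqref{eta}, for $x_1<x_2$ the value $\eta(x_2)$ is a weighted average of $\eta(x_1)$ and the values of $\eta_*$ on $[x_1,x_2]$. The weight of $\eta(x_1)$ is $\exp(-\int_{x_1}^{x_2}\kappa\,dx)$. Using this and integrating \eqref{omega},
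\[
\max|\eta|\le|\eta(-\rho)|+C_0\rho\max|\omega|,\qquad
\max|\omega|\le|\omega(-\rho)|+C_0\rho(\max|\eta|+\max|\omega|).
\]
So for small $\rho$, both $\eta$ and $\omega$ are bounded by a constant times the norm of the initial vector.

{\em The limit.} By \eqref{omega},
\[
|\omega(x_2)-\omega(x_1)|\le C\big(|x_2-x_1|+|y(x_2)-y(x_1)|\big).
\]
The functions $y$ converge uniformly, so the functions $\omega$ are equicontinuous. Pass to a subsequence on which $\omega\to\omega^0$ uniformly. Then $\eta_*$ converges uniformly to the continuous function $\eta_*^0=-a_w\omega^0/q$. Here and in the limit equations, coefficients are evaluated on the singular orbit. By \eqref{Origin}, $\eta_*^0(0)=0$.

For $x_1<x_2$ in $I^R$,
\[
\int_{x_1}^{x_2}\kappa\,dx=\int_{x_1}^{x_2}\frac qa\,dy\ge\frac{y(x_2)-y(x_1)}{2\max_{[x_1,x_2]}a}\longrightarrow\infty ,
\]
because $\bar y$ is strictly increasing and $\bar a=0$ there. Taking $x_1$ arbitrarily close to $x_2$ in the averaging property shows that $\eta\to\eta_*^0$ pointwise on $I^R\setminus\{-\rho\}$. In particular $\eta(0)\to0$.

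For $x_1<x_2$ in $I^L$, the averaging property on $[0,x_1]$ gives $\limsup|\eta(x_1)|\le\max_{[0,x_1]}|\eta_*^0|$. On $[x_1,x_2]$ we have $\kappa\to0$ uniformly, so $\eta(x_2)-\eta(x_1)\to0$. Taking $x_1$ arbitrarily close to $0$ shows that $\eta\to0$ pointwise on $I^L$.

Let $\eta^0$ denote the pointwise limit of $\eta$. We pass to the limit in the integrated form of \eqref{omega}. The first term converges by dominated convergence. The second converges because the integrand $b_w\omega$ converges uniformly and the positive measures $dy$ converge weakly to $d\bar y$. Thus
\begin{equation}\label{Limit}
\omega^0_x=-b_x\eta^0+b_w\omega^0\bar y_x,\qquad
q\eta^0+a_w\omega^0=0\ \text{ on }I^R\setminus\{-\rho\},\qquad\eta^0=0\ \text{ on }I^L .
\end{equation}
This is a linear equation for $\omega^0$ with continuous coefficients and a prescribed initial value. Its solution is unique, so the whole sequence converges.

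Now suppose the initial vector is tangent to $S\cap\Sigma_{in}$. The $Z$-orbits satisfy $a=0$ and $w_x=by_x$, and linearising these two relations gives exactly \eqref{Limit} on $I^R$. At a jump-off point, this variation has $\eta=0$ and $\nu=\omega$ at $x=0$. Motion parallel to the $x$-axis preserves $\eta$ and $\nu$, which agrees with \eqref{Limit} on $I^L$. Hence the $(y,w)$-components of $D\Pi_\e^F$ have the claimed limit.

{\em The stable variables.} It remains to show that the $v$-component of $D\Pi^F_\e$ tends to zero. During the passage $y$ increases by at least $|\bar y(-\rho)|/2$, so the passage time satisfies $T\ge c/\e$. The linearisation of the $(x,y,w)$-system at the origin is nilpotent, so it has norm less than $\beta/2$ in a suitable norm. For small $\rho$, variations of $(x,y,w)$ at fixed $t$ are therefore $O(e^{\beta t})$.

We have $v=O(e^{-3\beta t})$, and the derivatives of $V$ in $(x,y,w)$ are $O(|v|)$. So variations of $v$ at fixed $t$ are $O(e^{-2\beta t})$. By \eqref{aeq}, $a'\ge-Ca+\e/4$, which gives $a\ge c\e$ at time $T$. Differentiating $x(T)=\rho$ then shows that the variation of $T$ is $O(e^{\beta T}/\e)$. Since $v'(T)=O(e^{-3\beta T})$, the $v$-component of $D\Pi_\e^F$ is $O(e^{-2\beta T}/\e)$, which tends to zero.

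\medskip
{\bf Proof of (3).} Along the orbit $0<a\le\bar a+CD$, so $y_x\ge c\e/(\bar a+D)$. On $I^L$ the increment of $y$ is at most $2D$. Hence $2D\ge c\e\Lambda_F^L(D)/D$. On an interval that realises the maximum defining $\Lambda_F^R(D)$, the increment of $y$ is at most $3D$. Hence $3D\ge c\e\Lambda_F^R(D)/D$. Adding the two inequalities proves (3).

\medskip
{\bf Proof of (4).} Let $z=(x_0,y_0,w_0,v_0)$. There is nothing to prove if $a>0$ at $z$. As long as the orbit is in the box with $a\le0$, we have $x\le x_0$, $y\ge y_0$ and $|w-w_0|\le C_0\rho(y-y_0)$. For small $\rho$ it follows that
\[
0\ge a(x,y,w,\e)\ge a(x,0,0,0)+\tfrac14(y-y_0)-o(1),
\]
where $o(1)$ tends to zero uniformly as $(z,\e)\to(F,0)$. Now $a(x,0,0,0)>0$ on $[-\rho,0)$ and $x\le x_0=o(1)$. So $x$ and $y$ are $o(1)$, and hence so is $w$, while $|v|\le|v_0|$. Since $y'\ge\e/2$, this can last only for a time $o(1/\e)$. The orbit then enters $\{a>0\}$ at distance $o(1)$ from $F$. \qed

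\end{document}
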